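\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\smallsection}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\restate}[2]{\par\medskip\noindent\textbf{#1.}\ \emph{#2}\par\medskip}

\title{Security problem for multi-party ping-pong protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the security of ping-pong protocols with $p$ parties. Even and
Goldreich proved in 1983 that the problem is NP-hard when $p$ is part of the
input, and that the number of saboteurs one has to take into account is
$3(p-2)+1$ or $3(p-2)+2$. We close both gaps. The problem is EXPTIME-complete.
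The number of saboteurs is $3(p-2)+1$ for every $p\geq 2$ except $p=3$, where
it is $5$.
\end{abstract}

\section{Introduction}

Our subject is the security of \emph{ping-pong protocols}, in which a single
message travels between the parties and each party applies to it a fixed
sequence of operators. We ask two questions. How hard is it to decide whether
such a protocol is secure? And how many dishonest users may be needed to break
it?

\smallsection{Ping-pong protocols.}
These protocols are the setting in which Dolev and Yao~\cite{DY83} introduced
the symbolic analysis of cryptographic protocols. The operators encrypt,
decrypt, and append or delete the name of a user. Dishonest users, called
\emph{saboteurs}, intercept a message and try to recover its content. They may
transform the message themselves, or pass it to honest users in any number of
other sessions. As the operators cancel in a last-in first-out manner, security
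is a reachability problem for a pushdown system. For two parties one saboteur
is as strong as many, and Dolev, Even and Karp~\cite{DEK82} gave a cubic
algorithm.

\smallsection{More than two parties.}
Even and Goldreich~\cite{EG83} extended the model to $p$ parties. The
participants of a session must be distinct, so one saboteur no longer suffices.
They showed that $3(p-2)+1$ saboteurs may be necessary and that $3(p-2)+2$ are
always sufficient. This gives a polynomial algorithm for every fixed $p$, and
an exponential one in general. For $p$ given as part of the input they proved
NP-hardness. To our knowledge, neither the exact complexity nor the exact
number of saboteurs has been determined since.

\smallsection{Contributions.}
Our first result is that the security problem is EXPTIME-complete. In
particular it has no polynomial algorithm, with no complexity-theoretic
assumption. The words of a protocol cannot tell honest names from dishonest
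ones, so they can move names around without knowing which is which. We use this
to store the tape of an alternating machine.

Our second result is the exact number of saboteurs, for every $p$. It equals
the largest chromatic number of a family of connected subgraphs of an
outerplanar graph, with at most $p-1$ subgraphs through each vertex. The main
technical step is a coloring theorem which shows that for $p\geq4$ the lower
bound of~\cite{EG83} is the true value. For $p=3$ the true value is the upper
bound.

\smallsection{Related research.}
The idea of bounding the number of saboteurs by renaming users along the
cancellations of an attack comes from~\cite{DEK82,EG83}. We reprove the two
bounds of~\cite{EG83}, as they take a few lines in our setting. Our three-party
example is small and may have been noticed before; the main new bound is the
upper one for $p\geq4$. Bounds on the number of agents in other protocol models
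were given by Comon-Lundh and Cortier~\cite{CC04}.

EXPTIME-completeness is known for secrecy in models with pairing, bounded
message size and no nonces~\cite{DLMS04}. It is also known for reachability in
pushdown register automata, where $3r$ names suffice for $r$
registers~\cite{MRT17}. A ping-pong protocol has no pairing and keeps no state
between its steps, and the saboteurs may push arbitrary symbols on the stack.
Our lower bounds therefore need a way to control forged symbols.

\smallsection{Outline.}
Sections~\ref{sec:model} and~\ref{sec:problem} introduce protocols and attacks,
and Section~\ref{sec:summary} lists the results. Section~\ref{sec:frames}
proves a simulation property that underlies all our lower bounds.
Section~\ref{sec:exp} deals with complexity and Section~\ref{sec:number} with
the number of saboteurs. We end with two open questions.

\section{Multi-party ping-pong protocols}
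\label{sec:model}

Every user $u$ has four operators: encryption $E_u$, decryption $D_u$, the
\emph{stamp} $i_u$ that appends the name of $u$, and the \emph{deletion} $d_u$
that removes this name. One further deletion $d$ removes an arbitrary name. We
write operators from left to right, in the order of their application. The
cancellation rules are
\[
E_uD_u\to\eps,\qquad D_uE_u\to\eps,\qquad i_ud_u\to\eps,\qquad i_ud\to\eps .
\]
The \emph{vocabulary} of $u$ consists of $D_u$ and of all encryptions, stamps
and deletions.

It is convenient to run a word on a stack, written with its top on the right.
A stamp is pushed. The operator $D_u$ pops $E_u$ if this is the top letter, and
is pushed otherwise; $E_u$ behaves symmetrically. A deletion pops a matching
stamp from the top, and \emph{fails} if there is none. The cancellation rules
are confluent, and a deletion can only cancel against a stamp on its left.
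Hence a word reduces to $\eps$ if and only if its run from the empty stack does
not fail and ends with the empty stack.

Let $p\geq2$. A \emph{$p$-party protocol} consists of a list of variables
$x_1,\ldots,x_p$ and a sequence of words $\alpha_1,\ldots,\alpha_l$ of
operators subscripted by these variables. Every word has an \emph{owner} among
the variables, and uses only the vocabulary of its owner. An \emph{instance} of
a word is obtained by substituting $p$ distinct users for the variables.

\begin{exa}\label{ex:echo}
In the two-party protocol $\alpha_1=E_{x_2}$, $\alpha_2=D_{x_2}E_{x_1}$, the
first party sends an encrypted message. The second one decrypts it and returns
it under the key of the sender.
\end{exa}

\section{Attacks and security problem}
\label{sec:problem}

Fix distinct \emph{honest} users $a_1,\ldots,a_p$, and write $\alpha_1[a]$ for
the instance of $\alpha_1$ with $a_j$ substituted for $x_j$. Let $S$ be a
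nonempty finite set of other users, the \emph{saboteurs}. A \emph{step} is
either
\begin{itemize}
\item a single operator from the vocabulary of a saboteur, or
\item an instance of a word of the protocol,
\end{itemize}
where all users involved belong to $\{a_1,\ldots,a_p\}\cup S$. An \emph{attack
by $S$} is a concatenation $\gamma$ of steps such that $\alpha_1[a]\,\gamma$
reduces to $\eps$. A protocol is \emph{insecure} if it has an attack by some
$S$. For instance, the protocol of Example~\ref{ex:echo} has the attack
$(D_{a_2}E_s)\,D_s$ by $\{s\}$.

The \emph{security problem} is the following:
\begin{quote}
\begin{tabular}{ll}
\textsc{Input}: & a protocol, with any number of parties.\\
\textsc{Question}: & is the protocol secure?
\end{tabular}
\end{quote}
We write $\sigma(p)$ for the least number $s$ such that every insecure
$p$-party protocol has an attack by $s$ saboteurs.

\begin{rem}\label{rem:variants}
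One may forbid instances of $\alpha_1$ in attacks. One may also require that
consecutive words have different owners, and that no deletion fails in an
honest session. All our proofs apply unchanged to these variants.
\end{rem}

\section{Summary of results}
\label{sec:summary}

Here we state the two theorems, postponing their proofs. Table~\ref{tab}
compares them with the bounds from~\cite{DEK82,EG83}.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|}
\hline
 & earlier bounds & this paper\\
\hline\hline
security problem & NP-hard, in EXPTIME & EXPTIME-complete (Thm.~\ref{thm:exp})\\
\hline
$\sigma(2)$ & $1$ & \\
$\sigma(3)$ & $4$ or $5$ & $5$ (Thm.~\ref{thm:number})\\
$\sigma(p)$, $p\geq4$ & $3p-5$ or $3p-4$ & $3p-5$ (Thm.~\ref{thm:number})\\
\hline
\end{tabular}
\caption{Earlier and new bounds}\label{tab}
\end{table}

\subsection{Complexity of security}

\newcommand{\thmexp}{The security problem for multi-party ping-pong protocols
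is EXPTIME-complete.}
\begin{thm}\label{thm:exp}\thmexp\end{thm}

Hardness holds already for protocols that do not use $d$ and in which only one
party decrypts.

\subsection{Number of saboteurs}

\newcommand{\thmnumber}{We have $\sigma(3)=5$, and $\sigma(p)=3(p-2)+1$ for
every other $p\geq2$.}
\begin{thm}\label{thm:number}\thmnumber\end{thm}

The exception has a simple source. With $m=p-1$, our coloring argument needs
any two $(m-1)$-element subsets of an $m$-element set to intersect, and this is
false for $m=2$.

\section{Proof of the simulation property}
\label{sec:frames}

We define a kind of rewriting system that a protocol can simulate exactly,
whatever the saboteurs do.

\smallsection{Frame systems.}
A \emph{tag} is a positive integer, and every tag has a fixed arity. Write $h$
for the variable $x_1$. For a tag $t$ of arity $k\geq0$ and variables
$u,u_1,\ldots,u_k$ other than $h$, define a \emph{frame} and a \emph{test} by
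\[
F_t(u_1,\ldots,u_k)\;=\;i_{u_1}\cdots i_{u_k}\,i_h\,E_h\,(i_h)^t\,E_hE_h,
\qquad\qquad T(u)\;=\;i_h\,E_u .
\]
Frames, tests and their instances are called \emph{blocks}. A \emph{frame
system} consists of an initial frame and finitely many rules $L\to R$, where
$L$ is a nonempty sequence of frames and $R$ is a sequence of blocks.

Given a set $S$ of saboteurs, an \emph{$S$-derivation} starts from the initial
frame with $a_j$ substituted for each $x_j$, and uses two kinds of moves:
\begin{enumerate}
\item[(a)] If the last block is a test $T(s)$ with $s\in S$, remove it.
\item[(b)] Take an instance $L\to R$ of a rule, over
$\{a_1,\ldots,a_p\}\cup S$, that substitutes $a_1$ for $h$. If the current
sequence ends with the first $j$ frames of $L$, for some $j\geq1$, replace these
frames by $R$.
\end{enumerate}
Move (b) accounts for forgery: the saboteurs can supply the remaining frames of
$L$ themselves.

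\smallsection{The protocol.}
For a sequence of frames $L$, let $\overline L$ be its mirror image with every
$E_h$ replaced by $D_h$ and every $i_u$ by $d_u$. The protocol of a frame
system has the initial frame as $\alpha_1$, owned by $x_1$. Then, for every
rule $L\to R$, it has the word $L$ owned by $x_2$, followed by the word
$\overline LR$ owned by $x_1$. The words $L$ serve only to meet the requirements
of Remark~\ref{rem:variants}.

\begin{clm}\label{clm:pop}
The run of an instance of $\overline L$ fails unless the stack ends with the
corresponding instance of $L$. In the latter case it removes this suffix.
\end{clm}

Indeed, $\overline L$ consists of decryptions and deletions, and ends with a
deletion. If one of its decryptions is pushed, the next deletion fails. So in a
run that does not fail every operator pops a letter.

\begin{lem}[Simulation property]\label{lem:sim}
The protocol of a frame system has an attack by $S$ if and only if some
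$S$-derivation ends in the empty sequence.
\end{lem}

\begin{proof}
A move (a) is simulated by the operators $D_s$ and $d_{a_1}$. A move (b) is
simulated by pushing the missing frames of $L$ letter by letter, and then
applying the instance of $\overline LR$. Every block starts with a stamp and
contains no decryption, so running a block just pushes it. This proves the
implication from right to left.

Conversely, consider an attack. We show that after every step some prefix $w$
of the stack is a derivable sequence of blocks. This suffices, as the final
stack is empty. Initially $w=\alpha_1[a]$.

If $w$ is empty, or if the next step does not pop the last letter of $w$, we
keep $w$. Otherwise the step pops this letter, which is an encryption, so the
step contains a decryption. Note that the last two letters of $w$ are
\begin{equation}\label{eq:last}
E_{a_1}E_{a_1}\quad\text{(a frame)}\qquad\text{or}\qquad
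i_{a_1}E_u\ \text{ with }u\neq a_1\quad\text{(a test)}.
\end{equation}

Suppose the step is a single operator $D_s$ with $s\in S$. Then $w$ ends with
$T(s)$, and move (a) gives a derivable prefix of the new stack.

Otherwise the step is an instance $\overline LR$, with some user $g$
substituted for $h$. By Claim~\ref{clm:pop} the stack before the step is $vL$
for some $v$, and $w=vz$ for a nonempty prefix $z$ of $L$. The word $z$ starts
with a stamp and ends with an encryption, so its last two letters are $i_gE_g$
or $E_gE_g$. By~\eqref{eq:last} they are $E_gE_g$, and $g=a_1$. Two consecutive
encryptions occur in $L$ only at the end of a frame. Hence $z$ consists of the
first $j$ frames of $L$, for some $j\geq1$.

If one frame is a suffix of another, they have the same tag, hence the same
length, and so they are equal. By~\eqref{eq:last} a test is not a suffix of a
frame. Reading from the right, we see that the $j$ frames of $z$ are the last
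$j$ blocks of $w$. Thus the new stack $vR$ is obtained from $w$ by move (b).
\end{proof}

\section{EXPTIME-completeness}
\label{sec:exp}

\restate{Theorem~\ref{thm:exp}}{\thmexp}

\begin{proof}
As EXPTIME is closed under complement, we may consider insecurity.

\smallsection{Membership.}
This part follows~\cite{EG83}. Theorem~\ref{thm:number}, whose proof does not
depend on this section, allows us to restrict to at most $4p$ users. Every word
then has at most $(4p)^p$ instances. Existence of an attack is thus reachability
of the empty stack in a pushdown system of exponential size. Reachability
between two configurations of a pushdown system is decidable in polynomial
time~\cite{BEM97}.

\smallsection{Alternating programs.}
An \emph{alternating program} over $n\geq1$ bits has a finite set of labels, an
initial label $\ell_0$, and instructions of the form
\begin{equation}\label{eq:instr}
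(\ell,j,b)\ \Rightarrow\ (\ell_1,b_1),\ldots,(\ell_k,b_k),
\end{equation}
where $k\geq0$, $1\leq j\leq n$ and $b,b_1,\ldots,b_k\in\{0,1\}$. The set of
\emph{accepted} configurations $(\ell,\beta)$, with $\beta\in\{0,1\}^n$, is the
least set closed under the following rule for every
instruction~\eqref{eq:instr}: if $\beta_j=b$ and all
$(\ell_r,\beta[j:=b_r])$ are accepted, then so is $(\ell,\beta)$.

Acceptance of $(\ell_0,0^n)$ is EXPTIME-hard, because alternating polynomial
space equals EXPTIME~\cite{CKS81}. Indeed, take a machine with a binary tape
that starts by writing its input, and let a label record its state and head
position. An existential choice gives several instructions, a universal choice
gives one instruction with several successors, and an accepting state gives
instructions with $k=0$.

\smallsection{The reduction.}
Given a program, we build a frame system with $p=2n+1$ variables: $h$ and
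\[
\vec y=(y_1^0,y_1^1,\ldots,y_n^0,y_n^1).
\]
The tag $1$ has arity $n$. The labels are identified with tags $2,3,\ldots$ of
arity $2n$. The initial frame is $F_1(y_1^1,\ldots,y_n^1)$, and there is a
starting rule
\[
F_1(y_1^1,\ldots,y_n^1)\ \to\ F_{\ell_0}(\vec y).
\]
Every instruction~\eqref{eq:instr} gives the rule
\begin{equation}\label{eq:rule}
F_\ell(\vec y)\ \to\ F_{\ell_1}(\vec y^{\,(1)})\cdots
F_{\ell_k}(\vec y^{\,(k)})\;T(y_j^b).
\end{equation}
Here $\vec y^{\,(r)}$ is $\vec y$ if $b_r=b$, and is $\vec y$ with $y_j^0$ and
$y_j^1$ exchanged otherwise. The protocol of this system can be computed in
logarithmic space. By Lemma~\ref{lem:sim} it remains to show that
$(\ell_0,0^n)$ is accepted if and only if, for some $S$, an $S$-derivation ends
in the empty sequence.

Let $c_j$ be the honest user substituted for $y_j^1$ in the initial frame. The
first move of a derivation must use the starting rule. From then on every frame
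has $2n$ distinct arguments, and its $j$th pair of arguments contains $c_j$.
Call the two positions of a pair $0$ and $1$. A frame with tag $\ell$
\emph{encodes} $(\ell,\beta)$ if, for every $j$, the user $c_j$ is at position
$1-\beta_j$ of the $j$th pair. The frame produced by the first move encodes
$(\ell_0,0^n)$.

\smallsection{Correctness.}
Consider a derivation of the empty sequence. We claim that, after the first
move, all its tests name saboteurs and all its frames encode accepted
configurations. We use induction from the end of the derivation. Move (a)
removes a test that names a saboteur, so it preserves the claim. Suppose
rule~\eqref{eq:rule} is applied to a frame encoding $(\ell,\beta)$. By
induction the new test names a saboteur. So $c_j$ is not at position $b$, which
means that $\beta_j=b$. The new frames then encode the configurations
$(\ell_r,\beta[j:=b_r])$, and these are accepted by induction. Hence
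$(\ell,\beta)$ is accepted. In particular $(\ell_0,0^n)$ is accepted.

For the converse take $S=\{s_1,\ldots,s_n\}$, and substitute $s_j$ for $y_j^0$
in the first move. A frame encoding $(\ell,\beta)$ then has $s_j$ at position
$\beta_j$ of its $j$th pair. By induction on the definition of acceptance, a
last frame that encodes an accepted configuration can be removed: apply the
rule of the witnessing instruction, remove the test $T(s_j)$, and then remove
the $k$ new frames one after another.
\end{proof}

\section{Number of saboteurs}
\label{sec:number}

\restate{Theorem~\ref{thm:number}}{\thmnumber}

A \emph{layout} consists of a graph on vertices $1,\ldots,N$ and a finite family
of \emph{routes}. The graph has no crossing edges, that is, no edges
$\{x,y\},\{x',y'\}$ with $x<x'<y<y'$. A route is a nonempty set of vertices that
induces a connected subgraph; different routes may have the same vertex set. We
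write $R(v)$ for the set of routes that contain $v$. A layout has \emph{width}
$m$ if $|R(v)|\leq m$ for all $v$. A \emph{coloring} gives colors to the routes
and is injective on every $R(v)$. Let $\chi(m)$ be the least number of colors
that suffices for all layouts of width $m$.

The theorem follows from three lemmas, together with the obvious equality
$\chi(1)=1$.

\begin{lem}\label{lem:equal}
$\sigma(p)=\chi(p-1)$ for all $p\geq2$.
\end{lem}

\begin{lem}\label{lem:lower}
$\chi(m)\geq3m-2$ for all $m\geq2$, and $\chi(2)\geq5$.
\end{lem}

\begin{lem}\label{lem:upper}
$\chi(m)\leq3m-2$ for all $m\geq3$, and $\chi(2)\leq5$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:equal}]
Put $m=p-1$.

\smallsection{From attacks to layouts.}
Consider an attack $\gamma$ by any set of saboteurs. Split every instance whose
owner is a saboteur into single operators, which are legal steps. Say that an
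instance \emph{involves} the users substituted in it, and that a single operator
involves its subscript, if it has one. Now every step involves at most $m$
saboteurs.

A reduction of $\alpha_1[a]\,\gamma$ to $\eps$ matches the occurrences of
operators in pairs, without crossings. Take $\alpha_1[a]$ and the steps, in
their order, as vertices. Join two vertices if they contain a matched pair. For
every saboteur $s$, consider the subgraph induced by the steps that involve $s$,
and make each of its connected components a route. This is a layout of width
$m$.

Color it, using $\chi(m)$ new saboteurs as colors. In every step replace each
saboteur by the color of his route through this step. Distinct users of an
instance remain distinct, and saboteurs remain saboteurs, so all steps remain
legal. Two matched operators subscripted by a saboteur $s$ lie on the same route
of $s$, so they still cancel. So does a matched pair $i_s,d$. We obtain an
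attack by $\chi(m)$ saboteurs, and hence $\sigma(p)\leq\chi(m)$.

\smallsection{From layouts to protocols.}
Consider a layout of width $m$. Add a vertex $0$ that lies on no route, and add
all edges $\{v-1,v\}$. For each vertex $v$, assign distinct variables among
$x_2,\ldots,x_p$ to the routes in $R(v)$. Give each edge $e=\{u,v\}$ its own tag,
and fix an enumeration of $R(u)\cap R(v)$. Let $F_e^v$ be the frame with this
tag whose arguments are the variables that $v$ assigns to these routes.

The initial frame is $F^0_{\{0,1\}}$. For every $v\geq1$ there is one rule:
\begin{itemize}
\item its left side lists the frames $F^v_{\{u,v\}}$ of the edges with $u<v$,
by increasing $u$;
\item its right side lists the frames $F^v_{\{v,w\}}$ of the edges with $w>v$,
by decreasing $w$, followed by one test for each variable assigned by $v$.
\end{itemize}

We claim that a derivation of the empty sequence applies the rules
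$1,\ldots,N$ in this order, each to its whole left side. Assume inductively that
the current sequence has one frame for every edge $\{u,w\}$ with $u<v\leq w$,
sorted by increasing $u$ and then by decreasing $w$. As edges do not cross, the
edges with $w=v$ come last. The very last one is $\{v-1,v\}$. Its tag occurs in
only one left side, that of rule $v$, and only as the last frame. So the only
possible move applies rule $v$ to its whole left side. The new tests must then
be removed, after which the assumption holds for $v+1$.

A derivation of the empty sequence is therefore the same as a choice of one
instance of each rule, with $a_1$ substituted for $h$, such that
\begin{itemize}
\item every route through $v$ receives a saboteur in the instance of rule $v$,
and
\item the instances at the two ends of an edge agree on their common routes.
\end{itemize}
Routes are connected and substitutions are injective, so such a choice yields a
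coloring with colors in $S$. Conversely, every such coloring yields a choice of
instances, with $a_j$ substituted for each unassigned variable $x_j$. By
Lemma~\ref{lem:sim}, the protocol has an attack by $S$ if and only if the layout
can be colored with $|S|$ colors. Hence $\sigma(p)\geq\chi(m)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We describe outerplanar graphs; their vertices are to be numbered along the
outer cycle. In both examples the routes pairwise intersect, so they need
distinct colors.

For the first bound, which is that of~\cite{EG83}, take a triangle $x,y,z$. Put
$m-1$ one-vertex routes at $x$, $m-1$ at $y$, and $m$ at $z$. For each of the
pairs $(u,v)=(x,y),(x,z),(y,z)$, let $\rho_1,\ldots,\rho_q$ be the routes of
$v$. Add a path $u,w_1,\ldots,w_q$ outside the triangle, and join every $w_j$ to
$v$. Extend all the $m-1$ routes of $u$ along this path, and extend $\rho_j$ to
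$w_j$. The layout has width $m$, and any two of its $3m-2$ routes meet.

For the second bound take a pentagon $v_0,\ldots,v_4$, with indices modulo $5$.
For every $j$ add a vertex $e_j$ adjacent to $v_j$ and $v_{j+1}$. The routes are
\[
\rho_j=\{e_{j-1},v_j,v_{j+1},e_{j+1}\},\qquad j=0,\ldots,4 .
\]
Every vertex lies on two routes. The route $\rho_j$ meets $\rho_{j+1}$ in
$v_{j+1}$, and meets $\rho_{j+2}$ in $e_{j+1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Fix a layout of width $m$ with $N\geq2$ vertices. Fix a palette of $k$ colors,
where $k=5$ for $m=2$ and $k=3m-2$ for $m\geq3$. By adding one-vertex routes we
ensure that $|R(v)|=m$ for all $v$. By adding edges we ensure that the graph is
a triangulated polygon. Then $\{1,N\}$ is an edge, and every edge $xy$ with
$y>x+1$ has an \emph{apex} $z$ such that $x<z<y$ and both $xz$ and $zy$ are
edges.

\smallsection{Patterns.}
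Let $xy$ be an edge with $x<y$. No edge joins a vertex strictly between $x$ and
$y$ to a vertex outside the interval $[x,y]$. Therefore:
\begin{equation}\label{eq:sep}
\text{a route that meets $[x,y]$ contains $x$ or $y$, or lies strictly between
them.}
\end{equation}
A \emph{coloring of $[x,y]$} gives colors to the routes that meet $[x,y]$, and
is injective on $R(v)$ for all $v\in[x,y]$. Its \emph{pattern} is the set of
pairs of distinct routes, one in $R(x)$ and one in $R(y)$, that have the same
color. The edge \emph{accepts} a pattern if some coloring of $[x,y]$ has this
pattern. It \emph{accepts a pair} if it accepts the pattern consisting of this
pair alone. The order within a pair plays no role. Our goal is to show that the
edge $\{1,N\}$ accepts some pattern.

We argue by induction on $y-x$. An edge with $y=x+1$ accepts the empty pattern
$\emptyset$, because $k\geq2m$. If $R(x)$ and $R(y)$ are disjoint, it also
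accepts every pair. For an edge $xy$ with apex $z$, write $X=R(x)$, $Y=R(y)$,
$Z=R(z)$ and $U=X\cup Y\cup Z$.

\begin{clm}\label{clm:glue}
Suppose $U$ is colored from the palette, injectively on each of $X$, $Y$, $Z$,
and the resulting patterns on $xz$ and $zy$ are accepted. Then the resulting
pattern on $xy$ is accepted.
\end{clm}

Indeed, a pattern on $xz$ determines the colors of $X\cup Z$ up to a permutation
of the palette. So the given colors extend to a coloring of $[x,z]$, and
likewise of $[z,y]$. By~\eqref{eq:sep} the routes colored by an extension lie
strictly inside its interval. Thus the two extensions do not interfere.

When we apply Claim~\ref{clm:glue}, we only say which routes of $U$ are
\emph{identified}, that is, get the same color. All other routes get colors of
their own. At least $|U|-k$ identifications are needed.

\smallsection{Width two.}
Let $m=2$. We show that every edge accepts $\emptyset$, and accepts some pair if
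$X\cap Y=\emptyset$. The argument works for any $m$ with $3m-1$ colors, which is
the upper bound of~\cite{EG83}.

For $\emptyset$, identify nothing if $|U|<3m$. Otherwise $X,Y,Z$ are pairwise
disjoint, and we identify a pair accepted by $xz$. Now let $X\cap Y=\emptyset$.
If $Z=Y$, identify a pair accepted by $xz$; the case $Z=X$ is symmetric.
Otherwise identify a route of $X\setminus Z$ with a route of $Y\setminus Z$.
This proves $\chi(2)\leq5$.

\smallsection{The invariant.}
From now on $m\geq3$ and $k=3m-2$. An edge may now fail to accept $\emptyset$,
and we need to know that it then accepts almost every pair. A \emph{rectangle}
is a product $A\times B$ of nonempty sets with $|A|+|B|\geq m$. We will use three
facts:
\begin{itemize}
\item a rectangle has at least $m-1\geq2$ elements;
\item if one side of a rectangle is a singleton, the other has at least $m-1$
elements;
\item two subsets of $Z$ with at least $m-1$ elements each intersect.
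\end{itemize}

\begin{clm}\label{clm:inv}
Every edge $xy$, with $X=R(x)$ and $Y=R(y)$, satisfies the following.
\begin{enumerate}
\item[(I)] If $X\cap Y\neq\emptyset$, it accepts $\emptyset$.
\item[(II)] If $X\cap Y=\emptyset$, it accepts every pair of some rectangle
contained in $X\times Y$.
\item[(III)] If $X\cap Y=\emptyset$ and it does not accept $\emptyset$, it
accepts all pairs of $X\times Y$ with at most one exception.
\end{enumerate}
\end{clm}

The claim implies that $\{1,N\}$ accepts some pattern, so it completes the
proof. It holds for $y=x+1$. Assume it for $xz$ and $zy$. When $Z$ is disjoint
from $X$, let $A\times C\subseteq X\times Z$ be the rectangle given by (II) for
$xz$. When $Z$ is disjoint from $Y$, let $B\times C'\subseteq Y\times Z$ be the
one for $zy$. Up to the symmetry between $x$ and $y$ there are six cases.

\smallsection{Edges with a common route.}
Let $X\cap Y\neq\emptyset$, so that $|X\cup Y|\leq2m-1$. We must obtain the
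empty pattern on $xy$.

\smallskip\noindent\emph{Case 1: $Z$ meets both $X$ and $Y$.}
Then $|U|\leq k$. Identify nothing, and use (I) for $xz$ and $zy$.

\smallskip\noindent\emph{Case 2: $Z$ meets $Y$ but not $X$.}
Again $|U|\leq k$, and $zy$ accepts $\emptyset$. If $xz$ accepts $\emptyset$,
identify nothing. Otherwise note that $X\cap Y$ and $Z\cap Y$ are disjoint
nonempty subsets of $Y$. Hence $(X\setminus Y)\times(Z\setminus Y)$ is a
rectangle. By (III), the edge $xz$ accepts one of its pairs. Identify this pair;
the patterns on $zy$ and $xy$ stay empty.

\smallskip\noindent\emph{Case 3: $Z$ meets neither $X$ nor $Y$.}
Then $|U|\leq k+1$.

Suppose one of the two edges, say $xz$, does not accept $\emptyset$. If
$B\subseteq X$, then by (III) some pair of $B\times C'$ is accepted by $xz$ as
well as by $zy$, and we identify it. Otherwise take $b\in B\setminus X$ and
$c'\in C'$. Since $|X|=|Y|$, there is $a\in X\setminus Y$. By (III), the edge
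$xz$ accepts $(a,c)$ for one of the $m-1\geq2$ routes $c\in Z\setminus\{c'\}$.
Identify $a$ with $c$, and $b$ with $c'$.

Suppose both edges accept $\emptyset$. If $|X\cap Y|\geq2$, then $|U|\leq k$ and
we identify nothing. So let $X\cap Y=\{r\}$. If $A\neq\{r\}$, identify a route of
$A\setminus\{r\}$ with a route of $C$; the pattern on $zy$ stays empty. The case
$B\neq\{r\}$ is symmetric. If $A=B=\{r\}$, then $C$ and $C'$ have a common route,
and we identify it with $r$.

\smallsection{Edges with no common route.}
Let $X\cap Y=\emptyset$. We must prove (II) and (III).

\smallskip\noindent\emph{Case 4: $Z$ meets both $X$ and $Y$.}
Then $|U|\leq k$, and both $xz$ and $zy$ accept $\emptyset$. Identifying nothing
shows that $xy$ accepts $\emptyset$. The product
$(X\setminus Z)\times(Y\setminus Z)$ is a rectangle. Identifying any of its pairs
leaves the patterns on $xz$ and $zy$ empty, which gives (II).

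\smallskip\noindent\emph{Case 5: $Z$ meets $Y$ but not $X$.}
The edge $zy$ accepts $\emptyset$, and its pattern will always be empty. If
$Z=Y$, then $xy$ accepts every pattern accepted by $xz$, so it inherits (II) and
(III). Otherwise $Z\setminus Y$ and $Y\setminus Z$ are nonempty, and
$|U|\leq k+1$.

Suppose $xz$ does not accept $\emptyset$. By (III) it accepts a pair $(a,c)$ with
$c\in Z\setminus Y$. Identifying this pair shows that $xy$ accepts $\emptyset$.
Identifying, in addition, any pair of the rectangle
$(X\setminus\{a\})\times(Y\setminus Z)$ gives (II).

Suppose $xz$ accepts $\emptyset$. Then $xy$ accepts every pair of the rectangle
$X\times(Y\setminus Z)$, by identifying this pair alone. This gives (II). If
$|Y\cap Z|\geq2$, then $|U|\leq k$ and $xy$ accepts $\emptyset$, with nothing
identified. If $C\not\subseteq Y$, it accepts $\emptyset$ too: identify a route
of $A$ with a route of $C\setminus Y$. In the remaining situation
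$C=Y\cap Z=\{r\}$, and so $|A|\geq m-1$. Identifying any $a\in A$ with $r$ shows
that $xy$ accepts $(a,r)$. Together with $X\times(Y\setminus Z)$, these are all
pairs of $X\times Y$ but at most one. This gives (III).

\smallskip\noindent\emph{Case 6: $Z$ meets neither $X$ nor $Y$.}
Then $|U|=k+2$.

Suppose one of the two edges, say $xz$, does not accept $\emptyset$. Take
$(b,c')\in B\times C'$. By (III), the edge $xz$ accepts a pair $(a,c)$ with
$c\neq c'$. Identifying these two pairs shows that $xy$ accepts $\emptyset$.
Identifying, in addition, any pair of the rectangle
$(X\setminus\{a\})\times(Y\setminus\{b\})$ gives (II).

Suppose both edges accept $\emptyset$. We show that $xy$ accepts every pair
$(a,b)\in X\times Y$, which gives both (II) and (III). Identify $a$ with $b$. One
more identification is needed. If $A\neq\{a\}$, identify a route of
$A\setminus\{a\}$ with a route of $C$; the pattern on $zy$ stays empty. The case
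$B\neq\{b\}$ is symmetric. If $A=\{a\}$ and $B=\{b\}$, then $C$ and $C'$ have a
common route $c$, and we give it the color of $a$ and $b$. The patterns on $xz$
and $zy$ are then the accepted pairs $(a,c)$ and $(b,c)$.

This proves Claim~\ref{clm:inv}, and with it the lemma.
\end{proof}

\section{Conclusions}

We have determined the complexity of the security problem for multi-party
ping-pong protocols, and the number of saboteurs that matter for every number of
parties. Two finer questions are left open:
\begin{itemize}
\item Our reduction uses a number of saboteurs that grows with $p$. We do not
know the complexity of the problem when the number of saboteurs is fixed and $p$
is not.
\item The algorithm runs in time $2^{O(p\log p)}$ times a polynomial in the size
of the protocol, while the reduction stores only $O(p)$ bits in a frame. We do
not know whether the dependence on $p$ can be lowered to $2^{O(p)}$.
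\end{itemize}

\end{document}
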